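\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Nm}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
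\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fN}{\mathfrak{N}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Level raising mod 2 among elliptic curves]{Level raising mod 2 among elliptic curves and arbitrary 2-Selmer ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be any elliptic curve over any number field $K$. We show that every integer $n\ge\dim E(K)[2]$ is the 2-Selmer rank of infinitely many elliptic curves obtained from $E$ via level raising mod 2. Le Hung and Li proved the corresponding statement for $K=\Q$, under five hypotheses on $E$, with abelian varieties of uncontrolled dimension in place of elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve of conductor $N$. Level raising, which goes back to Ribet \cite{Ri}, produces newforms of level $Nq_1\cdots q_m$ congruent to the newform of $E$. Le Hung and Li \cite{LL} carried this out modulo a prime $\lambda$ above 2, and proved that the $\lambda$-Selmer ranks of the resulting abelian varieties take every value $n\ge0$ infinitely often \cite[Theorem 1.4]{LL}. They make five hypotheses \cite[Assumption 2.1]{LL}: $4\nmid N$; the representation $E[2]$ is surjective and not induced from $\Q(i)$; its Serre conductor is the odd part of $N$, and it is ramified at 2 if $N$ is even; it is nontrivial at 2; and the discriminant of $E$ is negative. Their method does not control the dimension of the abelian varieties.

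We remove all five hypotheses, replace $\Q$ by an arbitrary number field, and show that dimension one suffices. Let $E$ be an elliptic curve of conductor $\fN$ over a number field $K$, with 2-Selmer group $\Sel(E)$. An elliptic curve $A/K$ is \emph{obtained from $E$ via level raising} at distinct primes $\fq_1,\dots,\fq_m\nmid2\fN$ if $A[2]\cong E[2]$ as $G_K$-modules and $A$ has conductor $\fN\fq_1\cdots\fq_m$. For $K=\Q$, modularity makes this the case of \cite{LL} in which the Hecke field is $\Q$. Every such $A$ satisfies $\dim\Sel(A)\ge\dim E(K)[2]$. This turns out to be the only constraint.

\begin{theorem}\label{thm:main}
Let $E$ be an elliptic curve over a number field $K$, and put $t=\dim E(K)[2]$. For every integer $n\ge t$ there are infinitely many elliptic curves $A/K$ obtained from $E$ via level raising such that
$$\dim\Sel(A)=n.$$
In particular, infinitely many elliptic curves obtained from $E$ via level raising have rank zero.

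More precisely, put $s=\dim\Sel(E)$. One can require that the level is raised at exactly $m=|n-t-s|+5(t+1)$ primes, and that $A$ has the same reduction type as $E$ at each prime in a given finite set. For large $Z$, the curves with these properties and with conductor of norm at most $Z$ have $\gg Z^{2/3}(\log Z)^{-8}$ distinct $j$-invariants.
\end{theorem}

Here the reduction types are good, split multiplicative, nonsplit multiplicative and additive. The \emph{sign} at a multiplicative prime is $+1$ if the reduction is split and $-1$ otherwise. Signs can be prescribed together with the Selmer rank.

\begin{theorem}\label{thm:signs}
Let $E/K$ and $n\ge t$ be as above, and let $\fq_1,\dots,\fq_k$ be distinct level raising primes for $E$ (Definition \ref{def:prime}). Choose a sign at every $\fq_i$ and at every $\fp\,\|\,\fN$. Then there are infinitely many elliptic curves $A$, obtained from $E$ via level raising at sets of primes containing $\fq_1,\dots,\fq_k$, that have the chosen signs and satisfy $\dim\Sel(A)=n$.
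\end{theorem}

\begin{remark}
The number $m$ in Theorem \ref{thm:main} is optimal up to an additive constant. At a new prime the component group is cyclic, so the old and new local conditions meet in codimension at most one. Hence level raising at $m$ primes changes the Selmer rank by at most $m+O_E(1)$.
\end{remark}

\begin{remark}
The analogue of Theorem \ref{thm:main} for quadratic twists holds under hypotheses on $E$, by Mazur--Rubin \cite{MR}, but it is false in general. All twists of a curve can have Selmer ranks of the same parity \cite[\S9]{MR}, or Selmer ranks at least the number of complex places of $K$ \cite{Kl}.
\end{remark}

\begin{remark}
We do not determine the distribution of Selmer ranks, which is also asked about in \cite{LL}. The curves counted in Theorem \ref{thm:main} come from the $O(Z^{2/3})$ points of height $O(Z^{1/3})$ on a projective line, so our bound falls short of a positive proportion by a power of $\log Z$. For Selmer moments in families with constant torsion module, see Koymans--Smith \cite{KS}. Note also that Theorem \ref{thm:signs} allows extra primes in the level, so it does not contain \cite[Theorem 1.1]{LL}.
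\end{remark}

The proof uses no modular forms. The curves with the same 2-torsion as $E$ form an explicit family (compare Rubin--Silverberg \cite{RS}), which we write as $E_\ell$, where $\ell=a+b\theta$ runs over a plane in the cubic algebra $L=K[\theta]$ attached to $E[2]$. The new bad primes come from the prime factors of $\ell$. We first adjust a Selmer group one prime at a time, as in \cite{GP,MR,LL}, and then look for an $\ell$ that is divisible by these primes and has a controlled cofactor. This two-step plan follows Koymans--Pagano \cite{KP}; see also Zywina \cite{Zy}. Those papers use curves with rational 2-torsion and prime values of linear forms. Here there are three further difficulties.
\begin{enumerate}
\item The norm of $\ell$ is a binary cubic form over $K$, of any factorization type. We look for cofactors that are products of three prime elements of $L$. The condition that a product $xy$ lies in the plane is an incidence between a point and a line of $\PP^2(K)$. We treat it by cross products and the large sieve, an idea taken from Heath-Brown's bilinear estimate \cite{HB}.
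\item The residue symbols between the new primes are unknown. We choose the local data so that the Selmer rank does not depend on them.
\item One symbol remains, the Jacobi symbol of $b$ modulo the norm of $\ell$, and it decides the parity of the Selmer rank. We extend it from the plane to $L$ by a version of the Jacobi--Kubota symbol of Friedlander--Iwaniec \cite[\S20]{FI}. The extension is multiplicative up to a twist, and this lets us prescribe its value.
\end{enumerate}

Section \ref{sec:def} introduces the family and states the existence result for $\ell$, Theorem \ref{thm:three}. Sections \ref{sec:spin} and \ref{sec:inc} prepare its proof, which is given in Section \ref{sec:three}. Section \ref{sec:local} computes the local conditions. Sections \ref{sec:rank} and \ref{sec:proof} prove Theorems \ref{thm:main} and \ref{thm:signs}.

\section{Main definitions and examples}\label{sec:def}

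Let $d=[K:\Q]$, let $\cO$ be the ring of integers of $K$, and let $\pi_v$ be a uniformizer at a finite place $v$. Write $E:Y^2=F(X)$ with $F\in\cO[X]$ a monic cubic of discriminant $\Delta$. Put
$$L=K[X]/(F)=K[\theta]=L^{(1)}\times\dots\times L^{(r)},\qquad\Lambda=\cO[\theta],\qquad P=K+K\theta,$$
where the $L^{(i)}$ are fields. Thus $r=t+1$. We write $y^{(i)}$ for the components of $y\in L$, $N$ for $N_{L/K}$, and $\Nm$ for the absolute norm. A subscript $v$ denotes completion at a place of $K$. A place of $L$ means a place of some $L^{(i)}$, and $w\mid v$ has \emph{degree one} if $L_w=K_v$.

Quadratic symbols take values in $\F_2$. We put $\chi_w(u)=0$ if $u$ is a square at $w$, and $\chi_w(u)=1$ otherwise. If $w\nmid2\infty$ and $\ord_wu$ is even, the Hilbert symbol is $(u,u')_w=\chi_w(u)\ord_wu'$.

Let $y_1,y_2,y_3\in\overline K$ be the conjugates of $y\in L$. We define $y^\#,y^+,y^-\in L$ by requiring, for every numbering of the conjugates, that
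$$(y^\#)_1=y_2y_3,\qquad(y^+)_1=\frac{y_2+y_3}2,\qquad(y^-)_1=\frac{y_2-y_3}{\theta_2-\theta_3}.$$
At a place $w$ of degree one we number the conjugates so that the index 1 corresponds to $w$.

\begin{definition}\label{def:prime}
A prime $\fq\nmid2\fN$ is a \emph{level raising prime} for $E$ if $E(K_\fq)[2]\ne0$. For $K=\Q$ this means that $a_q(E)$ is even.
\end{definition}

\begin{definition}
For $\ell=a+b\theta\in P\cap L^\times$, put $\alpha=(a+b\Tr\theta)\theta-b\theta^2$ and
$$E_\ell:\ Y^2=N(X-\alpha).$$
We have $\alpha^-=\ell$, so the $\alpha_i$ are distinct and $(\alpha_i,0)\mapsto(\theta_i,0)$ identifies $E_\ell[2]$ with $V:=E[2]$. Also $E_1=E$, and $E_{u\ell}$ is the quadratic twist of $E_\ell$ by $u\in K^\times$. The same definition applies over $K_v$.
\end{definition}

We use the standard description of 2-descent (see \cite{BK}). The group $H^1(K,V)$ is the kernel of $N:L^\times/L^{\times2}\to K^\times/K^{\times2}$, and likewise over $K_v$. The Kummer class of $(X,Y)\in E_\ell$ is $X-\alpha$; for a point of order two, the vanishing component is replaced by the class that makes the norm a square. Let $\cL_v(\ell)\subset H^1(K_v,V)$ be the Kummer image of $E_\ell(K_v)$. It is its own annihilator under the perfect Tate pairing $\langle c,c'\rangle_v=\sum_{w\mid v}(c,c')_w$. At an odd prime of good reduction it is the group $H^1_{\rm ur}$ of classes all of whose valuations are even.

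\begin{lemma}\label{lem:red}\quad
\begin{enumerate}
\item The group $\cL_v(\ell)$, and for finite $v$ the reduction type and conductor exponent of $E_\ell$, are locally constant functions of $\ell\in P_v\cap L_v^\times$.
\item Let $v\nmid2\Delta\infty$ and $a\cO_v+b\cO_v=\cO_v$. If $\ell\in\Lambda_v^\times$, then $E_\ell$ has good reduction at $v$. Otherwise $b$ is a unit, $\ell$ has positive valuation at exactly one $w\mid v$, and $w$ has degree one. In this case $E_\ell$ has multiplicative reduction, and $\alpha_2-\alpha_1\equiv bF'(\theta_1)$ modulo $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The claims about reduction follow from Tate's algorithm. Each class in $\cL_v(\ell)$ is represented by some $X-\alpha\in L_v^\times$ of square norm. This square class does not change when $\ell$ moves to a nearby $\ell'$. So $\cL_v(\ell)\subset\cL_v(\ell')$, and the two groups have the same order.

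(2) The $\theta_i$ are distinct modulo $v$, so at most one $\ell_i$ vanishes modulo $v$. If none does, the $\alpha_i$ are distinct modulo $v$. If $\ell_1$ does, then $b$ is a unit, $\theta_1\in K_v$ by Hensel's lemma, and $\alpha_2\equiv\alpha_3$. Moreover $\alpha_2-\alpha_1=\ell_3(\theta_2-\theta_1)\equiv b(\theta_3-\theta_1)(\theta_2-\theta_1)$ is a unit.
\end{proof}

\begin{example}
The curve $Y^2=X^3-3X+1$ over $\Q$ has additive reduction at 2, positive discriminant and cyclic mod 2 image, so it fails several hypotheses of \cite{LL}. Here $N\ell=a^3-3ab^2-b^3$, and Theorem \ref{thm:main} gives every $n\ge0$. For $Y^2=X^3-X$ we have $N\ell=a(a-b)(a+b)$, and the Selmer ranks that occur are exactly the $n\ge2$.
\end{example}

Let $M$ be a positive integer divisible by $\Nm\Delta$ and by all primes up to $6d$. Let $\Sigma$ be the set of places of $K$ dividing $M\infty$, and put $L_\Sigma=\prod_{v\in\Sigma}L_v$. Note that $M\cO_L\subset\Lambda$.

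\begin{definition}
An element $y$ of $L$ or $L_\Sigma$ is \emph{regular} if $y$ and $y^-$ are invertible. An element $y\in\Lambda$ is \emph{$\Sigma$-prime} if $Ny$ generates a squarefree ideal of $\cO[1/M]$ and each $y^{(i)}$ generates a prime ideal of $\cO_{L^{(i)}}[1/M]$. A \emph{local datum} is a triple $x^\circ,q^\circ,p^\circ\in L_\Sigma$ such that
\begin{enumerate}
\item $x^\circ$, $q^\circ$, $p^\circ$, $y^\circ:=q^\circ p^\circ$ and $\ell^\circ:=x^\circ y^\circ$ are regular, and $\ell^\circ\in\prod_{v\in\Sigma}P_v$;
\item for finite $v\in\Sigma$, we have $q^\circ_v,p^\circ_v\in\Lambda_v^\times$ and $x^\circ_v\in\Lambda_v\smallsetminus\pi_v\Lambda_v$.
\end{enumerate}
Given a neighbourhood of $x^\circ$, we say that $x\in L$ is \emph{near} $x^\circ$ if it lies in this neighbourhood after its archimedean components are multiplied by a common positive real number. Similarly for $q^\circ$ and $p^\circ$.
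\end{definition}

\begin{theorem}\label{thm:three}
Fix a local datum, neighbourhoods of $x^\circ,q^\circ,p^\circ$, and $\varepsilon\in\F_2$. There are $\Sigma$-primes $x,q,p$ near $x^\circ,q^\circ,p^\circ$ such that
\begin{enumerate}
\item $\ell=xqp$ lies in $P$, say $\ell=a+b\theta$, and $N\ell$ is squarefree in $\cO[1/M]$;
\item the symbol $\sigma(\ell):=\sum_{w\mid\ell,\ w\nmid M}\chi_w(b)$ equals $\varepsilon$.
\end{enumerate}
For large $Z$, those $\ell$ with $\Nm\ell\le Z$ give $\gg Z^{2/3}(\log Z)^{-8}$ points $(a:b)\in\PP^1(K)$.
\end{theorem}

\section{The spin symbol}\label{sec:spin}

For coprime $u,u'\in\Lambda[1/M]$ with $u'\in L^\times$, put $(u/u')=\sum_{w\mid u',\,w\nmid M}\chi_w(u)\ord_wu'$. Let $\delta\in\Lambda[1/M]^\times$ be the element with $\delta_1=(\theta_2-\theta_3)^2/4$. Then $y^\#=(y^+)^2-\delta(y^-)^2$, and for $z=xy$ we have $z^+=x^+y^++\delta x^-y^-$ and
\begin{equation}\label{eq:rel}
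z^-=x^+y^-+y^+x^-,\quad x^\#y^-=x^+z^--z^+x^-,\quad y^\#x^-=y^+z^--z^+y^-.
\end{equation}
Suppose that $y\in\Lambda$ is regular and $Ny=yy^\#$ is squarefree in $\cO[1/M]$. Then $y^+$ and $y^-$ are coprime, so we may define the \emph{spin}
$$[y]=(y^+/y^-)\in\F_2.$$
The next lemma is the analogue of \cite[Lemma 20.1]{FI}.

\begin{lemma}\label{lem:spin}
Let $x,y\in\Lambda$. Suppose that $x$, $y$ and $z=xy$ are regular and that $Nz$ is squarefree in $\cO[1/M]$. Put $\Xi_w=(x^-z^-,\,x^\#y^-z^-)_w$. Then
$$[xy]=[x]+[y]+(y^\#/x)+\sum_{w\mid M\infty}\Xi_w.$$
\end{lemma}

\begin{proof}
Fix $w\nmid M\infty$. For $u\in\{x,y,z\}$ put $e_u=\ord_wu^-$, and let $S_w=\sum_{e_u>0}e_u\chi_w(u^+)$ be the contribution of $w$ to $[x]+[y]+[z]$. We compare $S_w$ with $\Xi_w$.

Suppose that $w\nmid x^\#y^\#$. By \eqref{eq:rel}, the two smallest of $e_x,e_y,e_z$ have a common value $e$. If $e>0$, then $z^+\equiv x^+y^+$. Hence $S_w=0$ if the three valuations are equal, and $S_w=(e_u+e)\chi_w(u^+)$ if $e_u>e$. In the first case both entries of $\Xi_w$ have even valuation, so $\Xi_w=0$. In the second case \eqref{eq:rel} gives
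$$z^-/x^-\equiv y^+\ \ (u=y),\qquad x^\#z^-/y^-\equiv(x^+)^3\ \ (u=x),\qquad-x^\#y^-/x^-\equiv z^+\ \ (u=z).$$
Each of these yields $\Xi_w=S_w$; for $u=z$ we use $\Xi_w=(x^-z^-,-x^\#y^-/x^-)_w$.

If $w\mid y^\#$, then $x^\#,y^-,z^-$ are units, and $\Xi_w=e_x\chi_w(x^\#z^-/y^-)=S_w$. If $w\mid x^\#$, then $\ord_wx^\#=1$ and $x^-,z^-$ are units, so
$$\Xi_w=(e_y+1)\chi_w(z^-/x^-)=S_w+\chi_w(z^-/x^-).$$

Now let $v\notin\Sigma$ divide $Nx$, and let $w_1\mid v$ be the place dividing $x$. It has degree one, and the places above $v$ dividing $x^\#$ are all the others. Since $x_1\equiv0$, the second and third conjugates of $z^-/x^-$ are congruent to $y_3$ and $y_2$. An element of a finite field is a square if and only if its norm to a subfield is. So the terms $\chi_w(z^-/x^-)$ above $v$ add up to $\chi_v(y_2y_3)=\chi_{w_1}(y^\#)$. Hilbert reciprocity, $\sum_w\Xi_w=0$, completes the proof.
\end{proof}

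\begin{cor}\label{cor:spin}
After shrinking the neighbourhoods in Theorem \ref{thm:three}, there are constants $\varepsilon_0,\varepsilon_1\in\F_2$ with the following property. Let $x,q,p\in\Lambda$ be near $x^\circ,q^\circ,p^\circ$. If $N(qp)$ is squarefree in $\cO[1/M]$, then
\begin{equation}\label{eq:bil}
[qp]=\varepsilon_0+[q]+[p]+(p^\#/q).
\end{equation}
If $\ell=xqp$ satisfies Theorem \ref{thm:three}(1), then
\begin{equation}\label{eq:sep}
\sigma(\ell)=\varepsilon_1+[x]+(x^\#F'(\theta)/x)+[qp].
\end{equation}
\end{cor}

\begin{proof}
By regularity, all the Hilbert symbols above $\Sigma$ that occur are constant when the neighbourhoods are small. This gives \eqref{eq:bil}. Next, $a$ and $b$ are coprime outside $\Sigma$, and $\ell^-=b$. Modulo $b$ we have $\ell^+\equiv a$ and $N\ell\equiv a^3$. Therefore
$$[\ell]=\sum_{v\notin\Sigma,\ v\mid b}(b,N\ell)_v,\qquad\sigma(\ell)=\sum_{v\notin\Sigma,\ v\mid N\ell}(b,N\ell)_v,$$
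and $\sigma(\ell)+[\ell]$ is constant by reciprocity. Finally put $y=qp$. At a place $w\nmid M$ dividing $x$ we have $x^\#y^\#=\ell^\#\equiv b^2F'(\theta)$. So $(y^\#/x)=(x^\#F'(\theta)/x)$, and Lemma \ref{lem:spin} gives \eqref{eq:sep}.
\end{proof}

\section{An incidence estimate}\label{sec:inc}

Identify $\cO^3\subset(K\otimes\R)^3$ with $\Z^{3d}\subset\R^{3d}$, with Euclidean norm $\|\cdot\|$. For $y\in(K\otimes\R)^3$, let $|y|_\infty$ be the product, over the $d$ embeddings $K\to\mathbb C$, of the Hermitian lengths of the images of $y$. For $0\ne y\in\cO^3$, let $\fc(y)$ be the ideal generated by its coordinates. We call $y$ \emph{primitive} if $\fc(y)=\cO$. The height on $\PP^2(K)$ is $H(y)=|y|_\infty/\Nm\fc(y)$. By the finiteness of the class group and the unit theorem, each point has a representative in $\cO^3$ with $\|y\|\ll H(y)^{1/d}$. So there are $O(T^3)$ points of height at most $T$.

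Put $\Gamma_x=\{y\in\cO^3:x\cdot y=0\}$. The map $y\mapsto x\cdot y$ sends $\cO^3$ onto $\fc(x)$, so $\Gamma_x$ has rank $2d$ and covolume $\asymp H(x)$. If $\Gamma_x$ contains two $K$-independent vectors of norm at most $B$, it contains $2d$ $\R$-independent vectors of norm $O(B)$. It then has $O(B^{2d}/H(x))$ vectors of norm at most $B$. This has two consequences. First, exchanging the roles of $x$ and $y$,
\begin{equation}\label{eq:lines}
\#\{x\in\PP^2(K):H(x)\le T,\ x\cdot y=0\}\ll1+T^2/H(y).
\end{equation}
Second, sorting pairs by the point $x=y\times y'$, the number of pairs $y,y'$ of norm $O(B)$ with $y\times y'\ne0$ and $\Nm\fc(y\times y')\ge Z$ is
\begin{equation}\label{eq:tail}
\ll\sum_{H(x)\ll B^{2d}/Z}\bigl(B^{2d}/H(x)\bigr)^2\ll B^{6d}/Z.
\end{equation}

\begin{prop}\label{prop:inc}
Fix a compact set $\cK\subset\R^{3d}$ on which $|\cdot|_\infty$ does not vanish. Let $2\le R\le D\le B^{1/100}$, $T=B^{2d}/D$ and $h=\lfloor B/D^{11}\rfloor$. Partition $\R^{3d}$ into a grid of half-open cubes $\cC$ of side $h$. Let $f:\cO^3\to[-1,1]$ be supported on primitive vectors in $B\cK$, and put $\hat f_\cC(\xi)=\sum_{y\in\cC}f(y)\xi(y)$. Suppose that $|\hat f_\cC(\xi)|\le R^{-3}h^{3d}$ for every $\cC$ and every character $\xi$ of $\cO^3$ of order at most $R$. Then
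$$\sum_{x\in\PP^2(K),\ H(x)\le T}\Bigl(\sum_{y\in\Gamma_x}f(y)\Bigr)^2\ll T^3D^2R^{-1/2}(\log D)^2.$$
\end{prop}

\begin{proof}
Since $T^3D^2=B^{6d}/D$, errors of size $O(B^{6d}D^{-2})$ are acceptable. Majorize the condition $H(x)\le T$ by $\omega(H(x)/T)$, where $\omega(u)=\max(0,2-u)$, and expand the square as a sum over $y,y'$. Two $K$-proportional vectors in the support of $f$ differ by one of $O(1)$ units. So there are $O(B^{3d})$ proportional pairs, and their contribution is acceptable by \eqref{eq:lines}.

Any other pair determines $x=y\times y'$. Put $\fd=\fc(y\times y')$ and $\rho=|y\times y'|_\infty/B^{2d}$. By M\"obius inversion the weight of the pair is
$$\omega(D\rho/\Nm\fd)=\sum_{\fe\mid\fd}\beta_\fe(\rho),\qquad\beta_\fe(\rho)=\sum_{\fa\mid\fe}\mu(\fe/\fa)\,\omega(D\rho/\Nm\fa).$$
Let $\tau$ be the divisor function. The function $\beta_\fe$ is bounded by $2\tau(\fe)$, has Lipschitz constant at most $D\tau(\fe)$, and vanishes unless $\Nm\fe>D\rho/2$. In particular $|\beta_\fe(\rho)|\le4\tau(\fe)\Nm\fe/(D\rho)$.

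We make three changes, each with acceptable error. First we discard the terms with $\Nm\fe>D^4$, using $\sum_{\fe\mid\fd}\tau(\fe)\ll\Nm\fd^{1/2}$ and \eqref{eq:tail} in dyadic ranges. Then we restore the proportional pairs, using $\sum_{\Nm\fe\le D^4}\tau(\fe)\ll D^8$. Finally, on each $\cC\times\cC'$ we replace $\rho$ by its supremum $\rho_{\cC\cC'}$, which changes $\rho$ by $O(D^{-11})$. What remains is
\begin{equation}\label{eq:rest}
\sum_{\cC,\cC'}\ \sum_{\Nm\fe\le D^4}\beta_\fe(\rho_{\cC\cC'})\sum_{\substack{y\in\cC,\ y'\in\cC'\\ y\times y'\equiv0\bmod\fe}}f(y)f(y').
\end{equation}

For primitive vectors, the congruence says that $y'\equiv uy$ for a unique $u\in(\cO/\fe)^\times$. We detect this with characters $\xi$ of $(\cO/\fe)^3$. Each $u$ permutes the characters, so the innermost sum is bounded in absolute value by
$$\Nm\fe^{-2}\sum_{\xi\bmod\fe}G(\xi),\qquad G(\xi)=|\hat f_\cC(\xi)|^2+|\hat f_{\cC'}(\xi)|^2.$$
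Let $\fr_\xi$ be the largest ideal such that $\xi$ is trivial on $\fr_\xi\cO^3$. The order of $\xi$ is at most $\Nm\fr_\xi$. The sum of $\tau(\fe)/\Nm\fe$ over multiples $\fe$ of $\fr_\xi$ of norm at most $D^4$ is $\ll\Nm\fr_\xi^{-1/2}(\log D)^2$. Hence a pair $\cC,\cC'$ contributes to \eqref{eq:rest}
$$\ll\frac{(\log D)^2}{D\rho_{\cC\cC'}}\sum_{\Nm\fr_\xi\le D^4}\Nm\fr_\xi^{-1/2}G(\xi).$$
The $O(R^4)$ characters with $\Nm\fr_\xi\le R$ contribute $O(R^{-2}h^{6d})$ to the last sum. The characters of order at most $D^4$ form a $D^{-8}$-separated subset of $(\R/\Z)^{3d}$, and $h\ge D^8$. So the large sieve \cite[Theorem 1]{Hu} gives $\sum_\xi|\hat f_\cC(\xi)|^2\ll h^{3d}\sum_{y\in\cC}f(y)^2\le h^{6d}$. The last sum is therefore $O(R^{-1/2}h^{6d})$.

It remains to note that
$$\sum_{\cC,\cC'}\frac{h^{6d}}{\rho_{\cC\cC'}}\le B^{6d}\iint_{\|y\|,\|y'\|\ll1}\frac{dy\,dy'}{|y\times y'|_\infty}\ll B^{6d},$$
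where the sum is over cubes meeting $B\cK$. The integral converges because, at each archimedean place, the length of $y\times y'$ is the length of $y$ times the distance from $y'$ to the line through $y$, and this line has codimension two over $K_v$.
\end{proof}

\section{Simultaneous level raising: three prime factors}\label{sec:three}

We prove Theorem \ref{thm:three} using two classical results. The first is Mitsui's prime number theorem \cite{Mi}. For this form see \cite[Theorems 1.2.1 and 3.1.1]{Kai}; the exceptional term there is removed by Siegel's bound.

\begin{theorem}\label{thm:mitsui}
Fix a number field $K'$ of degree $d'$, a nonzero ideal $\fa$ of $K'$, and $A>0$. Let $\cC\subset K'\otimes\R$ be a convex subset of the ball of radius $Z$ about $0$. Let $\fq$ be an ideal with $\Nm\fq\le(\log Z)^A$, and let $u$ generate the module $\fa/\fq\fa$. Then
$$\sum_{\substack{\pi\in\cC\cap\fa,\ \pi\equiv u\bmod\fq\fa\\ \pi\fa^{-1}\ \mathrm{prime}}}\log\Nm(\pi\fa^{-1})=\frac{c\vol\cC}{\#(\cO_{K'}/\fq)^\times}+O\bigl(Z^{d'}(\log Z)^{-A}\bigr),$$
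where $c>0$ depends only on $K'$ and $\fa$.
\end{theorem}

Slices of a convex set are convex. Applying the theorem to one factor at a time therefore gives the same statement for $L$, with tuples of prime elements weighted by the product of the logarithms. We use it only in dilates by $Z$ of fixed compact subsets of $(L\otimes\R)^\times$, where each ideal has $O(1)$ generators. In such a set, $O(Z^{3d-1/2})$ tuples involve a prime of degree greater than one over $K$, or two primes above the same prime of $K$. So for $\fa$ supported above $\Sigma$ we may restrict the sum to $\Sigma$-primes.

The second result is the fundamental lemma of the sieve \cite[Lemma 6.3]{IK}. The letter $\varpi$ denotes a rational prime.

\begin{lemma}\label{lem:fund}
Let $\Pi$ be a product of distinct primes $\varpi\le z$. Suppose that for each $j\mid\Pi$, a finite sequence of integers has $J\gamma(j)+r_j$ terms divisible by $j$, where $\gamma$ is multiplicative and $0\le\gamma(\varpi)\le\min(3d/\varpi,1/2)$. Then for $u\ge1$ the number of terms prime to $\Pi$ is
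$$J\prod_{\varpi\mid\Pi}(1-\gamma(\varpi))\,\bigl(1+O_d(e^{-u})\bigr)+O\Bigl(\sum_{j\mid\Pi,\ j\le z^u}|r_j|\Bigr).$$
\end{lemma}

\subsection*{Set-up}
By Euler's formula, $x\cdot y:=\Tr(xy/F'(\theta))$ is the coefficient of $\theta^2$ in $xy$, and it is a perfect pairing on $\Lambda$. We identify $\Lambda$ with $\cO^3$, using the basis $1,\theta,\theta^2$ for $y$ and the dual basis for $x$. Then $xy\in P$ if and only if $y\in\Gamma_x$.

Shrink the neighbourhoods so that Corollary \ref{cor:spin} applies. Replacing $M$ by a power, we may assume that their components at the finite $v\in\Sigma$ are the cosets of $x^\circ_v,q^\circ_v,p^\circ_v$ under $1+M\Lambda_v$. Choose closed balls $\cK_q,\cK\subset(L\otimes\R)^\times$ about the archimedean parts of $q^\circ,y^\circ$, so small that $\cK_q$ and $\cK\cK_q^{-1}$ lie in the archimedean neighbourhoods of $q^\circ$ and $p^\circ$. Choose a ball $\cK_x$ in the same way for $x^\circ$. Since $x^\circ\cdot y^\circ=0$, we can make $\cK_x$ so small that the ball $x^\perp\cap\cK$ has radius $\gg1$ for all $x\in\cK_x$.

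Let $B$ be large, let $C$ be a large constant depending on $d$, and put
$$\lambda=\log B,\quad R=\lambda^{40},\quad z=R^2,\quad D=R^C,\quad Q=D^{24}.$$
Define $T$ and $h$ as in Proposition \ref{prop:inc}. Let $\cX\subset c_0T^{1/d}\cK_x$ and $\cQ\subset Q\cK_q$ be the sets of $\Sigma$-primes lying in the prescribed cosets. The constant $c_0>0$ is chosen so that $H(x)\le T$ on $\cX$. By Theorem \ref{thm:mitsui},
$$\#\cX\gg T^3\lambda^{-3},\qquad\#\cQ\gg Q^{3d}(\log Q)^{-3}.$$
Elements of $\cX$ are primitive, so $\cX\to\PP^2(K)$ has bounded fibres. Put $\vartheta(p)=\prod_i\log\Nm p^{(i)}$ if $p$ is a $\Sigma$-prime congruent to $p^\circ$ modulo $M\Lambda$, and $\vartheta(p)=0$ for all other $p\in L$. For $y\in\Lambda\cap B\cK$ put
$$g(y)=\frac1{\#\cQ}\sum_{q\in\cQ}\Nm(q)\,\vartheta(y/q),$$
and put $g(y)=0$ elsewhere.

Let $x\in\cX$, and let $y=qp$ be in the support of $g$. The primes of $K$ outside $\Sigma$ dividing $Nx$, $Nq$ and $Np$ have norms of order $T^j$, $Q^{dj}$ and $(B/Q)^{dj}$ respectively, for various $j\in\{1,2,3\}$. So for large $B$ they are distinct, and their residue characteristics exceed $z$. It follows that $N(xy)$ is squarefree in $\cO[1/M]$, that $y$ and $xy$ are primitive, and that $y$ determines $q$ up to $O(1)$ choices. In particular $g\ll\lambda^4$.

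We compare $g$ with a sieve model. Let $\mathcal Y$ be the set of $y\in\Lambda\cap B\cK$ such that $y\equiv y^\circ\bmod M\Lambda$ and $\Nm y$ has no prime factor $\varpi\le z$. Let $\nu$ be the indicator function of the primitive elements of $\mathcal Y$.

\begin{lemma}\label{lem:f1}
There is a number $\kappa$ with $1\ll\kappa\ll\lambda$ such that $f_1=\lambda^{-5}(g-\kappa\nu)$ satisfies the hypotheses of Proposition \ref{prop:inc}.
\end{lemma}

\begin{proof}
Let $\xi$ have order $k\le R$, and put $\cC^*=\cC\cap B\cK$. Let $U_k$ be the set of units of $\Lambda/kM\Lambda$ congruent to $y^\circ$ modulo $M$, and let $\mathbb E\xi$ be the mean of $\xi$ on $U_k$. Each $q\in\cQ$ is prime to $kM$, and $\vol(q^{-1}\cC^*)=\vol(\cC^*)/\Nm q$. Theorem \ref{thm:mitsui}, applied to $p\in q^{-1}\cC^*$, gives for every $A$
$$\sum_{y\in\cC}g(y)\xi(y)=c_1\vol(\cC^*)\,\mathbb E\xi+O_A(B^{3d}\lambda^{-A}),$$
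with $c_1>0$ independent of $B$, $\cC$ and $\xi$.

For $\varpi\nmid M$, let $\gamma(\varpi)\le3d/\varpi$ be the proportion of nonunits in $\Lambda/\varpi\Lambda$. Put $\gamma^*=\prod_{\varpi\le z,\,\varpi\nmid M}(1-\gamma(\varpi))$, so that $\gamma^*\gg(\log z)^{-3d}$. In each class of $U_k$, sieve the integers $\Nm y$ by the primes $\varpi\le z$ not dividing $kM$. We use Lemma \ref{lem:fund} with $J=\vol(\cC^*)(kM)^{-3d}$, $r_j\ll jB^{3d-1}$ and $z^u=B^{1/4}$. Since $\#U_k=k^{3d}\prod_{\varpi\mid k,\,\varpi\nmid M}(1-\gamma(\varpi))$, we get
$$\sum_{y\in\cC\cap\mathcal Y}\xi(y)=M^{-3d}\gamma^*\vol(\cC^*)\,\mathbb E\xi+O_A(B^{3d}\lambda^{-A}).$$
An imprimitive $y\in\mathcal Y$ is divisible by a prime $\fp$ of $K$ with $z<\Nm\fp\ll B^d$. The number of these in $\cC$ is $\ll\sum_\fp(1+h^{3d}\Nm\fp^{-3})\ll h^{3d}R^{-4}$. Now take $\kappa=c_1M^{3d}/\gamma^*$ and $A$ large.
\end{proof}

\begin{lemma}\label{lem:f2}
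The function $f_2(y)=\lambda^{-5}(-1)^{[y]}g(y)$ satisfies the hypotheses of Proposition \ref{prop:inc}.
\end{lemma}

\begin{proof}
Extend $J_q(p)=(-1)^{(p^\#/q)}$ to all $p\in\Lambda$ by the value zero when $p^\#$ and $q$ are not coprime. By \eqref{eq:bil} and Cauchy--Schwarz in $p$,
$$\Bigl|\sum_{y\in\cC}(-1)^{[y]}g(y)\xi(y)\Bigr|^2\ll\frac{(BQ)^{3d}\lambda^6}{(\#\cQ)^2}\sum_{q,q'\in\cQ}\Bigl|\sum_{\substack{p\in\Lambda\\ qp,\,q'p\in\cC^*}}J_q(p)J_{q'}(p)\,\xi(qp-q'p)\Bigr|.$$
There are $O(\#\cQ)$ pairs for which $Nq$ and $Nq'$ generate the same ideal, and for these the inner sum is $O((B/Q)^{3d})$.

For any other pair, some prime $\fp$ of $K$ divides exactly one of the two norms, say $Nq$. Let $w\mid q$ lie above $\fp$, and write $\Lambda/\fp\Lambda=(\cO/\fp)\times\Lambda'$ with the first factor corresponding to $w$. The factor of $J_q$ at $w$ is the quadratic character of $\cO/\fp$ composed with the norm from $\Lambda'$, so it has mean zero. The rest of the summand has period prime to $\fp$. Hence the summand has mean zero and period $Q^{O(1)}$, and its sum over the convex set in question is $O(Q^{O(1)}B^{3d-1})$.

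The sum over $y$ is therefore $\ll B^{3d}\lambda^3(\#\cQ)^{-1/2}\ll B^{3d}\lambda^4D^{-36d}\ll\lambda^4R^{-3}h^{3d}$.
\end{proof}

\begin{lemma}\label{lem:mainterm}
We have $\sum_{x\in\cX}\sum_{y\in\Gamma_x}\nu(y)\gg T^3D\lambda^{-4}$.
\end{lemma}

\begin{proof}
Discard the $x$ for which $\Gamma_x$ has a nonzero vector of norm at most $(T/R)^{1/2d}$. By \eqref{eq:lines} their number is
$$\ll\sum_{H(y)\ll(T/R)^{1/2}}\bigl(1+T^2/H(y)\bigr)\ll T^3/R=o(\#\cX).$$
For any other $x$, Minkowski's second theorem gives a basis of $\Gamma_x$ consisting of vectors of norm $\ll RT^{1/2d}=\eta B$, where $\eta=RD^{-1/2d}$. Thus, for $j\eta\le1$, every class of $\Gamma_x/jM\Gamma_x$ has $Jj^{-2d}(1+O(j\eta))$ points in $B\cK$, where $J\asymp B^{2d}/H(x)\ge D$.

Since $x$ is primitive and $x\cdot y^\circ\equiv0\bmod M$, some class of $\Gamma_x/M\Gamma_x$ is congruent to $y^\circ$. We sieve this class. For $\varpi\le z$ not dividing $M$, the element $x$ is a unit at $\varpi$, and multiplication by $x$ identifies $\Gamma_x/\varpi$ with $(\cO+\cO\theta)/\varpi$. Modulo each $\fp\mid\varpi$, the nonunits $a+b\theta$ lie on at most three lines. So their proportion modulo $\varpi$ is at most $3d/\varpi\le1/2$. Apply Lemma \ref{lem:fund} with $u$ a large constant depending on $d$. The remainder is $O(Jz^{2u}\eta)$, which is $O(J/R)$ if $C$ is large enough. Hence $\#(\Gamma_x\cap\mathcal Y)\gg D(\log z)^{-3d}$.

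This gives $\gg T^3D\lambda^{-4}$ pairs $(x,y)$. By \eqref{eq:lines}, the number of them with $y$ imprimitive is
$$\ll\sum_{\Nm\fc>z}\Bigl(\frac{B^d}{\Nm\fc}\Bigr)^3\Bigl(1+\frac{T^2\Nm\fc}{B^d}\Bigr)\ll\frac{T^3D}z,$$
which is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By Lemmas \ref{lem:f1} and \ref{lem:f2}, Proposition \ref{prop:inc} and Cauchy--Schwarz,
$$\sum_{x\in\cX}\Bigl|\sum_{y\in\Gamma_x}\lambda^5f_i(y)\Bigr|\ll\lambda^5T^3DR^{-1/4}\log D=o(T^3D\lambda^{-4})\qquad(i=1,2).$$
By \eqref{eq:sep}, $\sigma(xy)$ is the sum of $[y]$ and a function of $x$. Lemma \ref{lem:mainterm} now gives
$$\sum_{x\in\cX}\sum_{y\in\Gamma_x}g(y)\bigl(1+(-1)^{\sigma(xy)+\varepsilon}\bigr)\gg T^3D\lambda^{-4}.$$
As $g\ll\lambda^4$, there are $\gg T^3D\lambda^{-8}=(TB^d)^2\lambda^{-8}$ pairs for which $\ell=xy$ has the required properties. They satisfy $\Nm\ell\asymp(TB^d)^3$. The point $(a:b)$ determines the primitive element $\ell$ up to $O(1)$ choices. The sizes of the prime factors of $\ell$ then determine $x$ up to $O(1)$ choices. This proves the count.
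\end{proof}

\section{Preliminaries on local conditions}\label{sec:local}

Let $v\nmid2\Delta\infty$, and let $w\mid v$ have degree one, so that $L_v=K_v\times L'$. Put
$$H_w=\{c\in H^1(K_v,V):\ord_wc\text{ is even}\}.$$
For $c\in H_w$, the valuations of $c$ at the places of $L'$ have a common parity $\partial_w(c)\in\F_2$, because $Nc$ is a square. The class of $(1,\pi_v)$ shows that $\partial_w$ is surjective, and its kernel is $H^1_{\rm ur}$. Define a second linear form on $H_w$ by
$$\psi_w(c)=\chi_w(c)+\chi_w(F'(\theta))\,\partial_w(c).$$

For an arbitrary place $v$ and $c\in H^1(K_v,V)$, put $Q_v(c)=0$ if the ternary quadratic form $u\mapsto\Tr(cu^2/F'(\theta))$ on $L_v$ is isotropic, and $Q_v(c)=1$ otherwise. This plays the role of the quadratic form used in \cite{PR} and \cite[\S8]{LL}. Hilbert reciprocity gives $\sum_vQ_v(c)=0$ for $c\in H^1(K,V)$. Taking $c=X-\theta$ and $u=1$ shows that $Q_v$ vanishes on $\cL_v(1)$.

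\begin{lemma}\label{lem:local}
Let $v\nmid2\Delta\infty$, let $w\mid v$ have degree one, and let $c,c'\in H_w$.
\begin{enumerate}
\item We have $\langle c,c'\rangle_v=\partial_w(c)\psi_w(c')+\psi_w(c)\partial_w(c')$, and $(\partial_w,\psi_w)$ identifies $H_w/H_w^\perp$ with $\F_2^2$.
\item We have $Q_v(c)=\partial_w(c)\psi_w(c)$.
\item Let $\ell=a+b\theta$ with $a\in\cO_v$, $b\in\cO_v^\times$ and $\ord_w\ell=1$. Then
$$\cL_v(\ell)=\{c\in H_w:\psi_w(c)=\chi_w(b)\,\partial_w(c)\}.$$
Moreover $\ell^\#\in H_w$, $\partial_w(\ell^\#)=1$ and $\psi_w(\ell^\#)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides are alternating, since $\langle c,c\rangle_v=(Nc,-1)_v=0$. So it suffices to compare them when $c$ lies in the hyperplane $H^1_{\rm ur}$. In that case $\langle c,c'\rangle_v=\partial_w(c')\sum_{w'\ne w}\chi_{w'}(c)=\partial_w(c')\chi_w(c)$, as required. Since $H^1_{\rm ur}$ is its own annihilator, $H_w^\perp$ has index four in $H_w$, and the second claim follows.

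(2) If $\partial_w(c)=0$, we may take $c$ to be a unit. The ternary form is then unimodular, hence isotropic. Otherwise take $c=(c_1,\pi_vc^*)$ with $c_1,c^*$ units. The form is $\langle c_1/F'(\theta_1)\rangle\perp\pi_vG$, where $G$ is a unimodular binary form of determinant
$$\frac{N_{L'/K_v}(c^*)\,(\theta_2-\theta_3)^2}{F'(\theta_2)F'(\theta_3)}=-\frac{N_{L'/K_v}(c^*)}{F'(\theta_1)}.$$
It is isotropic if and only if $G$ is, that is, if and only if $c_1F'(\theta_1)$ is a square.

(3) The two groups have the same order, so it suffices to test the class $c=X-\alpha$ of a point with $Y\ne0$. If $X\notin\cO_v$, then $c$ is $X$ times a square, and the norm condition makes $c$ trivial. Suppose that $X\in\cO_v$ and $X\not\equiv\alpha_2$. Then $(X-\alpha_2)(X-\alpha_3)$ is the square of a unit of $K_v$, so $X-\alpha_1$ is a square and $\partial_w(c)=\psi_w(c)=0$. Suppose finally that $X\equiv\alpha_2$. Then $X-\alpha_1\equiv bF'(\theta_1)$ by Lemma \ref{lem:red}. Since $\alpha_2-\alpha_3$ has valuation one, so does one of $X-\alpha_2$ and $X-\alpha_3$. Hence $\partial_w(c)=1$ and $\psi_w(c)=\chi_w(b)$.

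The last claim holds because $\ell^\#$ has conjugates $\ell_2\ell_3,\ell_1\ell_3,\ell_1\ell_2$, and $\ell_2\ell_3\equiv b^2F'(\theta_1)$.
\end{proof}

\section{Rank lowering and rank raising}\label{sec:rank}

Fix a finite set $S$ of places of $K$ containing those dividing $2\Delta\infty$ and the finite set given in Theorem \ref{thm:main}.

\begin{definition}
A finite set $W$ of places of $L$ is \emph{admissible} if they have degree one and lie above distinct primes outside $S$. Let $\Sel_W\subset H^1(K,V)$ be the Selmer group with local condition $\ker\psi_w\subset H_w$ below each $w\in W$, and $\cL_v(1)$ at all other places. Thus $\Sel_\varnothing=\Sel(E)$.
\end{definition}

The following lemma is a variant of \cite[Lemma 8.5]{LL} that also covers primes with trivial Frobenius.

\begin{lemma}\label{lem:step}
Let $W'=W\cup\{w\}$ be admissible, with $w\notin W$. If $\chi_w$ is nonzero on $\Sel_W$, then $\Sel_{W'}$ has codimension one in $\Sel_W$. Otherwise $\partial_w$ is nonzero on $\Sel_{W'}$, and its kernel is $\Sel_W$.
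\end{lemma}

\begin{proof}
Relax the condition below $w$ to $H_w$. All the other local conditions are their own annihilators. By Poitou--Tate duality \cite[Theorem 2.3.4]{MRK}, the image of the relaxed Selmer group in $H_w/H_w^\perp$ is its own annihilator, hence a line. Since $Q_v$ vanishes on all the other local conditions, reciprocity shows that $\partial_w\psi_w$ vanishes on this line. So the line is $\partial_w=0$ or $\psi_w=0$. Inside the relaxed group, $\Sel_W$ is cut out by $\partial_w$ and $\Sel_{W'}$ by $\psi_w$. The two possibilities are the two cases of the lemma.
\end{proof}

\begin{prop}\label{prop:W}
Let $n\ge t$. There is an admissible set $W$ with
$$\#W=|n-t-s|+2r,\qquad\dim\Sel_W=n-t+2r,$$
and with the following property. For $1\le i\le r$ there are places $w_i',w_i''$ of $L^{(i)}$, lying above primes below $W$, such that the valuations modulo 2 at these $2r$ places are linearly independent on $\Sel_W$.
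\end{prop}

\begin{proof}
If $0\ne c\in\Sel_W$, some component $c^{(i)}$ is not a square. By Chebotarev's theorem, $\chi_w(c)=1$ for infinitely many places $w$ of degree one. So Lemma \ref{lem:step} lets us lower a positive dimension by one. Next, infinitely many primes $v$ split completely in $L$ and make every class of $\Sel_W$ a square in $L_v$. Adding any $w$ above such a $v$ raises the dimension by one. Thus we reach dimension $n-t$ in $|n-t-s|$ steps.

Now make $2r$ further raising steps, two for each $i$. In each step, first choose a place $w'\mid v$ of $L^{(i)}$, and then add a place $w\mid v$ different from $w'$. The form $\ord_{w'}=\partial_w$ vanishes on the old group and is nonzero on the new one. The groups increase, so these $2r$ forms are independent on the last one.
\end{proof}

\section{Arbitrary ranks}\label{sec:proof}

Take $W$ as in Proposition \ref{prop:W}. Choose $M$ as in Section \ref{sec:def}, so that $\Sigma$ contains $S$ and the primes below $W$. We define a local datum as follows.
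\begin{itemize}
\item If $v$ lies below $w\in W$, put $\ell_v^\circ=\theta-\theta_1+\pi_v$. By Lemmas \ref{lem:red} and \ref{lem:local}, the reduction is multiplicative and $\cL_v(\ell^\circ_v)=\ker\psi_w$.
\item At the other $v\in\Sigma$, put $\ell^\circ_v=1+b_v\theta$ with $b_v\ne0$ small. We require that $\ell^\circ_v$ is a square, that it lies in $\Lambda_v^\times$ if $v$ is finite, and that the invariants in Lemma \ref{lem:red}(1) are those of $E$.
\item Take $p^\circ$ and $q^\circ$ in $\Lambda_v^\times$ at the finite $v\in\Sigma$. Let $p^\circ$ be a nonsquare exactly at the places $w_i'$, and let $q^\circ$ be a nonsquare exactly at the places $w_i''$. Put $x^\circ=\ell^\circ/(q^\circ p^\circ)$.
\end{itemize}
The conditions on $p^\circ,q^\circ$ are open and nonempty, and the regularity conditions are dense, so all can be met.

Apply Theorem \ref{thm:three}, with neighbourhoods so small that $\ell,p,q$ inherit the properties just listed. Put $A=E_\ell$. Let $\Omega$ be the set of places $w\nmid M$ dividing $\ell$. It consists of three places of each $L^{(i)}$, and $W\cup\Omega$ is admissible. By Lemma \ref{lem:red}, $A$ is obtained from $E$ via level raising at the primes below $W\cup\Omega$, and it has the reduction types of $E$ at the primes of $S$.

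\begin{prop}\label{prop:final}
We have $\dim\Sel(A)=n$ if $\sigma(\ell)=1$, and $\dim\Sel(A)=n+1$ if $\sigma(\ell)=0$.
\end{prop}

\begin{proof}
Let $\cR$ be the group obtained from $\Sel_W$ by relaxing the condition below each $w\in\Omega$ to $H_w$. Define $\partial,\phi:\cR\to\F_2^\Omega$ by
$$\partial=(\partial_w)_{w\in\Omega},\qquad\phi=\bigl(\psi_w+\chi_w(b)\partial_w\bigr)_{w\in\Omega}.$$
Then $\ker\partial=\Sel_W$, and $\ker\phi=\Sel(A)$ by Lemma \ref{lem:local}(3). Reciprocity and Lemma \ref{lem:local}(1) give
\begin{equation}\label{eq:sym}
\partial(c)\cdot\phi(c')=\phi(c)\cdot\partial(c')\qquad(c,c'\in\cR).
\end{equation}

Let $e_i\in\F_2^\Omega$ be the indicator vector of the places of $L^{(i)}$. Let $I$ be the span of the $e_i$, and put $\mathbf 1=\sum_ie_i$. The class $\ell^\#$ lies in $\cR$. Indeed, Lemma \ref{lem:local}(3) applies below $W\cup\Omega$, the class is trivial at the other places of $\Sigma$, and it is a unit elsewhere. It satisfies
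$$\partial(\ell^\#)=\mathbf 1,\qquad\phi(\ell^\#)\cdot\mathbf 1=\sigma(\ell).$$
A point of order two in $A(K)$ corresponds to a factor $L^{(i)}=K$. At $w\in\Omega$, the difference $\alpha_2-\alpha_3$ has valuation one and the other two differences are units. So $\partial$ sends the Kummer class of this point to $\mathbf 1+e_i$. Let $I_0$ be the image of $A(K)[2]$ under $\partial$. In each of the cases $r=1,2,3$ we find that $\dim I_0=t$ and $I=I_0\oplus\F_2\mathbf 1$. In particular $I\subset\partial(\cR)$.

By \eqref{eq:sym}, $\phi(\Sel_W)$ lies in $I^\perp$, which has dimension $2r$. For $c\in\Sel_W$, apply Hilbert reciprocity in $L^{(i)}$ to $c^{(i)}$ and $p^{(i)}$. It shows that the coordinate of $\phi(c)$ at the prime $p^{(i)}$ is $\ord_{w_i'}c$. Likewise the coordinate at $q^{(i)}$ is $\ord_{w_i''}c$. These $2r$ forms are independent, so $\phi(\Sel_W)=I^\perp$. Using \eqref{eq:sym} once more, we obtain
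$$\partial(\cR)=I,\qquad\dim\bigl(\Sel(A)\cap\Sel_W\bigr)=n-t.$$

Thus $\dim\Sel(A)=n-t+\dim\partial(\Sel(A))$, and $\partial(\Sel(A))$ is either $I_0$ or $I$. It is $I$ if and only if $\Sel(A)$ meets $\ell^\#+\Sel_W$, that is, if and only if $\phi(\ell^\#)\in I^\perp$. The torsion classes lie in $\ker\phi$, so $\phi(\ell^\#)$ is orthogonal to $I_0$ by \eqref{eq:sym}. The condition is therefore $\phi(\ell^\#)\cdot\mathbf 1=0$, which says that $\sigma(\ell)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\varepsilon=1$ in Theorem \ref{thm:three}. Then $\dim\Sel(A)=n$ by Proposition \ref{prop:final}, and the level is raised at $\#W+3r=|n-t-s|+5(t+1)$ primes. The conductor of $A$ has norm $O(\Nm\ell)$, and $j(E_\ell)$ is a rational function of $(a:b)$ of degree six. So the count follows from the one in Theorem \ref{thm:three}. For $n=t$ the Selmer group is accounted for by torsion, and $A$ has rank zero.
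\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:signs}]
Choose the equation of $E$ so that $\Delta$ is prime to the $\fq_i$. At $v=\fq_i$ the polynomial $F$ has a root $\theta_1\in\cO_v$, and we put $\ell_v=u_v(\theta-\theta_1+\pi_v)$. At $v\,\|\,\fN$ we put $\ell_v=u_v$. In both cases $u_v\in\cO_v^\times$ is chosen, with $K_v(\sqrt{u_v})/K_v$ unramified, so that $E_{\ell_v}$ has the chosen sign. At the other primes dividing $2\Delta$ we put $\ell_v=1$.

By the Chinese remainder theorem we can approximate these by $\ell=a+b\theta$, where $a,b\in\cO$ have no common factor at any other prime: choose $a\ne0$ first, and then $b\equiv1$ at the other primes dividing $a$. By Lemma \ref{lem:red}, $E_\ell$ is obtained from $E$ via level raising at a set containing the $\fq_i$, and it has the chosen signs. Now apply Theorem \ref{thm:main} to $E_\ell$, keeping the reduction types at all its bad primes.
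\end{proof}

\begin{thebibliography}{MR04}

\bibitem[BK]{BK} A. Brumer and K. Kramer, \emph{The rank of elliptic curves}, Duke Math. J. 44 (1977), 715--743.

\bibitem[FI]{FI} J. Friedlander and H. Iwaniec, \emph{The polynomial $X^2+Y^4$ captures its primes}, Ann. of Math. 148 (1998), 945--1040.

\bibitem[GP]{GP} B. H. Gross and J. A. Parson, \emph{On the local divisibility of Heegner points}, in Number theory, analysis and geometry, Springer, 2012, 215--241.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{Primes represented by $x^3+2y^3$}, Acta Math. 186 (2001), 1--84.

\bibitem[Hu]{Hu} M. N. Huxley, \emph{The large sieve inequality for algebraic number fields}, Mathematika 15 (1968), 178--187.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem[Ka]{Kai} W. Kai, \emph{Notes on Mitsui's Prime Number Theorem with Siegel zeros}, arXiv:2209.11816.

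\bibitem[Kl]{Kl} Z. Klagsbrun, \emph{Elliptic curves with a lower bound on 2-Selmer ranks of quadratic twists}, arXiv:1201.5407.

\bibitem[KP]{KP} P. Koymans and C. Pagano, \emph{Hilbert's tenth problem via additive combinatorics}, arXiv:2412.01768.

\bibitem[KS]{KS} P. Koymans and A. Smith, \emph{Tamagawa ratios and unbounded Selmer moments}, arXiv:2606.31649.

\bibitem[LL]{LL} B. V. Le Hung and C. Li, \emph{Level raising mod 2 and arbitrary 2-Selmer ranks}, Compos. Math. 152 (2016), 1576--1608.

\bibitem[MR04]{MRK} B. Mazur and K. Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. 168 (2004), no. 799.

\bibitem[MR10]{MR} B. Mazur and K. Rubin, \emph{Ranks of twists of elliptic curves and Hilbert's tenth problem}, Invent. Math. 181 (2010), 541--575.

\bibitem[Mi]{Mi} T. Mitsui, \emph{Generalized prime number theorem}, Jpn. J. Math. 26 (1956), 1--42.

\bibitem[PR]{PR} B. Poonen and E. Rains, \emph{Random maximal isotropic subspaces and Selmer groups}, J. Amer. Math. Soc. 25 (2012), 245--269.

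\bibitem[Ri]{Ri} K. A. Ribet, \emph{Raising the levels of modular representations}, in S\'eminaire de Th\'eorie des Nombres, Paris 1987--88, Birkh\"auser, 1990, 259--271.

\bibitem[RS]{RS} K. Rubin and A. Silverberg, \emph{Mod 2 representations of elliptic curves}, Proc. Amer. Math. Soc. 129 (2001), 53--57.

\bibitem[Zy]{Zy} D. Zywina, \emph{On the infinitude of elliptic curves over a number field with prescribed small rank}, arXiv:2602.10865.

\end{thebibliography}

\end{document}
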